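\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Landau damping and hard loss of stability of mixing\\ in the Kuramoto model with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
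We study the Vlasov equation for the second order Kuramoto model on graphs, with an even unimodal distribution of frequencies. Chiba and Medvedev proved that mixing, the steady state with uniformly distributed phases, is linearly stable below a critical coupling $K_c$, and they formally derived a supercritical pitchfork bifurcation at $K_c$. We give a rigorous nonlinear analysis. First, mixing is nonlinearly asymptotically stable for $0\le K<K_c$, under perturbations of finite smoothness in the frequency that may be singular in the other variables. Second, the bifurcation is not supercritical. Small partially locked states exist only below $K_c$, and their amplitude is asymptotically an explicit multiple of $K_c-K$. Third, for a class of graphs that includes the complete, Erd\H{o}s--R\'enyi and small-world families, we construct at $K=K_c$ a solution that leaves mixing at $t=-\infty$ with order parameter asymptotic to a multiple of $1/|t|$. The loss of stability is therefore hard for every positive inertia. The construction rests on a nonlocal, scale invariant amplitude equation, which we derive with error bounds.
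\end{abstract}

\section{Introduction}

We consider a network of $n$ damped oscillators
\begin{equation}\label{KM}
\ddot\theta_i+\dot\theta_i=\omega_i+\frac{2K}{n}\sum_{j=1}^n a^n_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,n,
\end{equation}
known as the Kuramoto model (KM) with inertia. The frequencies $\omega_i$ are sampled from a density $g$. The adjacency matrices $(a^n_{ij})$ converge to a graphon $W$ on $I^2$, where $I=[0,1]$. Any positive values of inertia and damping can be brought to the form \eqref{KM} by rescaling.

Put $\psi=\dot\theta-\omega$ and $\T=\R/2\pi\mathbb Z$. For large $n$, the law $f(t,x)$ of $(\theta,\psi,\omega)\in\T\times\R^2$ at the point $x\in I$ is governed by the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+\partial_\theta\big((\omega+\psi)f\big)+\partial_\psi\big((-\psi+2K\Im(he^{-\iu\theta}))f\big)=0,
\end{equation}
where the local order parameter is
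\[
h(t,x)=\bW[r(t,\cdot)](x):=\int_IW(x,y)r(t,y)\,dy,\qquad r(t,x)=\int e^{\iu\theta}\,df(t,x).
\]
The steady state $f_{mix}=(2\pi)^{-1}g(\omega)\delta(\psi)$ is called mixing.

In the classical KM with even unimodal $g$, the nonlinear stability of mixing and its pitchfork bifurcation are well understood \cite{Chi,Die,FGG,BCM}. With inertia much less is known. For analytic $g$, Chiba and Medvedev \cite{CM} proved that mixing is linearly stable when $K$ is below
\begin{equation}\label{Kc}
K_c=\frac1{\mu_{max}g_0},\qquad g_0=\pi g(0)-\int_\R\frac{g(\omega)}{1+\omega^2}\,d\omega,
\end{equation}
where $\mu_{max}$ is the largest eigenvalue of $\bW$. Assuming that a center manifold exists, they also derived a stable branch with $|h|\propto\sqrt{K-K_c}$. The linear theory was extended to multimodal densities in \cite{CMM}.

The physics literature points to a different picture. Tanaka, Lichtenberg and Oishi \cite{TLO} found hysteresis at large inertia. Barr\'e and M\'etivier \cite{BM} showed that the cubic coefficient of the formal unstable manifold expansion diverges at $K_c$, and from its sign they predicted a discontinuous transition for every positive inertia. Gao and Efstathiou \cite{GE} computed branches of steady states from an approximate self-consistency equation. For the model with noise, see \cite{CHXZ,KS}. We know of no rigorous nonlinear stability or bifurcation theorem for $f_{mix}$ in \eqref{Vlasov}.

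We prove three results.
\begin{enumerate}
\item Mixing is nonlinearly asymptotically stable for $0\le K<K_c$, with a decay rate and without analyticity (Theorem~\ref{thm.damping}).
\item Partially locked states bifurcate backward, with an explicit linear law (Theorem~\ref{thm.steady}). The supercritical branch of \cite{CM} does not exist.
\item At $K=K_c$, arbitrarily small perturbations of mixing grow to a fixed size (Theorem~\ref{thm.hard}). This establishes, in a precise dynamical sense, the discontinuity predicted in \cite{BM}.
\end{enumerate}
The third result is the main one. It does not follow from the second, because the absence of small steady states does not exclude small oscillating attractors. Nor can it be read off from a normal form, because all orders of the nonlinearity contribute at once.

Several ideas come from earlier work. The first proof follows the Volterra equation approach to Landau damping \cite{Die,FGG}. The third uses the M\"obius structure of the first order KM \cite{WS,OA,MMS}. Inertia acts there as a second harmonic in the coupling, and such harmonics are known to produce linear scaling \cite{Dai,Cra}. Nonlocal amplitude equations with explosive self-similar solutions are familiar from formal theories of shear flows and plasmas \cite{Hic,BBP}.

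Section~\ref{sec.Volterra} contains the linear theory. Sections~\ref{sec.stability}--\ref{sec.hard} are devoted to the three theorems, and Section~\ref{sec.examples} to examples.

\section{The Volterra equation}\label{sec.Volterra}

The following is assumed throughout.

\begin{assumption}
$W$ is real, bounded and symmetric, and $\mu_{max}>0$. The probability density $g$ is even, nonincreasing on $[0,\infty)$, and belongs to $W^{4,1}(\R)$.
\end{assumption}

Write $H=Kh$. A solution of \eqref{Vlasov} is a measurable family of probability measures $f(t,x)$, with $\omega$-marginal $g$, transported by the characteristics
\begin{equation}\label{char}
\dot\theta=\omega+\psi,\qquad \dot\psi=-\psi+N,\qquad N=2\Im(He^{-\iu\theta}).
\end{equation}
The force is bounded and Lipschitz. Hence the usual contraction argument for $h\in C([0,T];L^\infty(I))$ gives a unique global solution (cf.~\cite{Dob}). By Gronwall's inequality, $h$ depends continuously on $K$ in this space.

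Let $\hat g(\eta)=\int e^{\iu\eta\omega}g\,d\omega$, $\beta(t)=1-e^{-t}$ and
\[
u_j(t,\zeta,\eta,x)=\int e^{\iu(j\theta+\zeta\psi+\eta\omega)}\,df(t,x).
\]
Along \eqref{char}, the $s$-derivative of $\theta(s)+\omega(t-s)+\beta(t-s)\psi(s)$ equals $\beta(t-s)N(s)$. Therefore, with $\tau=t-s$ and $x$ suppressed,
\begin{equation}\label{Volterra}
r(t)=u_1(0,\beta(t),t)+\int_0^t\beta(\tau)\big[H(s)u_0(s,\beta(\tau),\tau)-\overline{H(s)}u_2(s,\beta(\tau),\tau)\big]ds .
\end{equation}
The linearization at mixing has the real kernel $k=\beta\hat g$, whose Laplace transform is
\[
D(\lambda)=\int_\R\Big(\frac1{\lambda-\iu\omega}-\frac1{\lambda+1-\iu\omega}\Big)g(\omega)\,d\omega,\qquad \Re\lambda>0.
\]
It extends to a $C^1$ function on $\Re\lambda\ge0$. The next lemma is essentially contained in \cite[Section 3.3]{CM}.

\begin{lemma}\label{lem.D}
For $\Re\lambda\ge0$, $D(\lambda)$ is real only if $\lambda$ is real. On $[0,\infty)$, $D$ decreases strictly from $g_0$ to $0$, and $g_1:=-D'(0)>0$.
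\end{lemma}

\begin{proof}
For $x\ge0$,
\[
\Im D(x+\iu y)=\int_0^\infty\frac{(2x+1)s\,\big(g(y+s)-g(y-s)\big)}{(x^2+s^2)((x+1)^2+s^2)}\,ds .
\]
If $y\ne0$, the integrand has one sign. It does not vanish identically, since $g$ is not periodic. Next,
\[
D(x)=2\int_0^\infty\Big(\arctan\frac sx-\arctan\frac s{x+1}\Big)|g'(s)|\,ds .
\]
Differentiation gives $D'(x)<0$ and $g_1=2\int_0^\infty|g'(s)|s^{-1}(1+s^2)^{-1}ds$.
\end{proof}

We use two classical theorems \cite[Chapter 2]{GLS}. By the Paley--Wiener theorem, if $c\neq0$ and $\varphi\in L^1(\R_+)$, then $c\delta+\varphi$ is invertible in the convolution algebra $\mathbb C\delta\oplus L^1(\R_+)$ whenever its Laplace transform has no zeros in $\Re\lambda\ge0$. By Wiener's theorem, the same holds in $\mathbb C\delta\oplus L^1(\R)$ whenever the Fourier transform has no real zeros.

\begin{lemma}\label{lem.lin}
\begin{enumerate}
\item[(a)] Let $0\le K<K_c$, $m\ge3$ and $g\in W^{m,1}$. If $H=K\bW(k*H+F)$ on $[0,T]$, then, with $C$ independent of $T$,
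\[
\sup_{t\le T}(1+t)^m\|H(t)\|_\infty\le C\sup_{t\le T}(1+t)^m\|F(t)\|_\infty .
\]
\item[(b)] There is a finite real measure $\varrho$ on $[0,\infty)$ such that, for every bounded integrable $\cN$ on $(-\infty,-T]$, the function
\[
H(t)=g_1^{-1}\int_{-\infty}^t\cN\,ds+(\varrho*\cN)(t)
\]
solves $g_0H-k*H=\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\bW$ maps $L^2$ to $L^\infty$, its spectrum on $L^\infty$ is contained in its spectrum on $L^2$. By Lemma~\ref{lem.D}, $\delta-\nu k$ is invertible for real $\nu<1/g_0$, and hence for $\nu$ in a complex neighborhood of the spectrum of $K\bW$. The finite operator-valued measure
\[
\frac1{2\pi\iu}\oint(\delta-\nu k)^{-1}\otimes(\nu-K\bW)^{-1}d\nu
\]
inverts $\delta-kK\bW$. This gives the estimate without weight.

Now let $w(t)=(1+t/T_0)^m$. The function $wH$ solves the same equation with $F$ replaced by
\[
wF+\int_0^tk(t-s)\Big(\frac{w(t)}{w(s)}-1\Big)w(s)H(s)\,ds .
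\]
We have $|k(\tau)|\le C(1+\tau)^{-m}$ and $w(t)/w(s)-1\le C\big(\tau/T_0+\tau^m/(T_0+s)^m\big)$. So the integral is at most $CT_0^{-1}\sup\|wH\|_\infty$, and it is absorbed for large $T_0$.

(b) The functions $k_1(t)=\int_t^\infty k$ and $k_2(t)=\int_t^\infty k_1$ are integrable. Their Laplace transforms satisfy $\lambda D_1=g_0-D$, $\lambda D_2=g_1-D_1$ and $D_1(0)=g_1$. The transform of $g_0\delta+k_1-k$ is $(1+\lambda)D_1$, which has no zeros in $\Re\lambda\ge0$ by Lemma~\ref{lem.D}. Hence
\[
\frac{D_2+g_1-D_1}{g_1(1+\lambda)D_1}=\frac{D_2}{g_1D_1}
\]
is the transform of a finite real measure $\varrho$, and $k_1/g_1+(g_0\delta-k)*\varrho=\delta$. It remains to note that $(g_0\delta-k)*\int_{-\infty}^{\,\cdot}\cN=k_1*\cN$.
\end{proof}

\section{Asymptotic stability}\label{sec.stability}

\begin{theorem}\label{thm.damping}
Let $0\le K<K_c$, $m\ge3$, $g\in W^{m,1}(\R)$ and $M>0$. There are $\epsilon_0,C>0$ with the following property. Suppose that for a.e.\ $x$ the derivatives $\partial_\omega^lf(0,x)$, $l\le m$, are measures of total variation at most $M$. Suppose also that, for some $\epsilon\le\epsilon_0$,
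\begin{equation}\label{small}
|u_j(0,\zeta,\eta,x)-\delta_{j0}\,\hat g(\eta)|\le\epsilon(1+\eta)^{-m},\qquad j=0,1,2,\quad 0\le\zeta\le2,\quad\eta\ge0 .
\end{equation}
Then $\|h(t)\|_\infty\le C\epsilon(1+t)^{-m}$ for all $t\ge0$. Moreover, $f(t,x)\to f_{mix}$ weakly as $t\to\infty$ for a.e.\ $x$.
\end{theorem}

Only three Fourier modes have to be small, and no smoothness in $(\theta,\psi,x)$ is required. For example, $f(0,x)$ may be the product of $g\,d\omega$ with an atomic measure in $(\theta,\psi)$.

\begin{proof}
Suppose that $\|H(s)\|_\infty\le b(1+s)^{-m}$ on $[0,t]$, with $b\le1$. Write the characteristic starting at $(\theta_0,\psi_0,\omega)$ as
\[
\theta=\theta_0+\omega s+\beta(s)\psi_0+\Theta,\qquad \psi=e^{-s}\psi_0+\Psi,
\]
where $\Theta=\int_0^s\beta(s-u)N\,du$ and $\Psi=\int_0^se^{u-s}N\,du$.

We claim that $|\partial^l_\omega\theta(s)|\le C(1+s)^l$ for $1\le l\le m$. If this holds for the lower orders, the chain rule gives
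\[
|\partial_\omega^lN(u)|\le Cb(1+u)^{-m}\big(|\partial_\omega^l\theta(u)|+(1+u)^l\big),
\]
and Gronwall's inequality proves the claim for $l$. Thus $|\partial^l_\omega N(u)|\le Cb(1+u)^{l-m}$, and
\[
|\partial_\omega^l\Psi(s)|\le Cb,\qquad|\partial_\omega^l\Theta(s)|\le Cb(1+s)^{l/m},\qquad0\le l\le m .
\]

Let $0\le\zeta\le1$ and $j\in\{0,2\}$. Then $\zeta'=j\beta(s)+\zeta e^{-s}$ lies in $[0,2]$, and
\[
u_j(s,\zeta,\eta)-u_j(0,\zeta',\eta+js)=\int e^{\iu\omega(\eta+js)}e^{\iu(j\theta_0+\zeta'\psi_0)}\big(e^{\iu(j\Theta+\zeta\Psi)}-1\big)\,df(0).
\]
The last factor and its first $m$ derivatives in $\omega$ are $O(b)$ if $j=0$, and $O(b(1+s))$ if $j=2$. We integrate by parts $m$ times in $\omega$ and use \eqref{small}:
\[
|u_0(s,\zeta,t-s)-\hat g(t-s)|\le\frac{C(\epsilon+b)}{(1+t-s)^{m}},\qquad
|u_2(s,\zeta,t-s)|\le\frac{C(\epsilon+b)(1+s)}{(1+t)^{m}} .
\]
Since $m\ge3$, equation \eqref{Volterra} becomes $r=k*H+F$ with $|F(t)|\le C(\epsilon+b^2)(1+t)^{-m}$.

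By Lemma~\ref{lem.lin}(a), the continuous function $b(t)=\sup_{s\le t}(1+s)^m\|H(s)\|_\infty$ satisfies $b\le C(\epsilon+b^2)$ as long as $b\le1$. Also $b(0)\le C\epsilon$. For small $\epsilon$ this gives $b(t)\le2C\epsilon$ for all $t$, and the bound on $h=\bW(k*H+F)$ follows.

Finally, $\partial_\omega\Theta$ and $\partial_\omega\Psi$ are bounded because $m\ge3$. One integration by parts then shows that $u_j(t,\zeta,\eta)\to0$ for $j\ne0$. Since $\psi(t)\to0$ along each characteristic, $u_0(t,\zeta,\eta)\to\hat g(\eta)$. L\'evy's continuity theorem completes the proof.
\end{proof}

\section{The partially locked states}\label{sec.steady}

In a steady state, an oscillator at $x$ obeys, after a rotation of $\theta$, the pendulum equation
\begin{equation}\label{pend}
\ddot\theta+\dot\theta=\omega-a\sin\theta,\qquad a=2|H(x)|.
\end{equation}
We call a steady state \emph{partially locked} if it gives no mass to the saddle points of \eqref{pend}.

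\begin{theorem}\label{thm.steady}
There are $\delta,\epsilon>0$ such that the following holds.
\begin{enumerate}
\item For $K_c\le K<K_c+\epsilon$ there is no partially locked state with $0<\|h\|_\infty<\delta$.
\item Let $\mu_{max}$ be simple, with real eigenfunction $V$ and $\|V\|_{L^2}=1$. Then such states exist for $K_c-\epsilon<K<K_c$. Up to a constant phase factor, all of them satisfy, uniformly in $x$,
\begin{equation}\label{slope}
h(x)=\frac{3g_0\,(K_c-K)}{16\,g(0)K_c^2\int_I|V|^3}\,V(x)+o(K_c-K).
\end{equation}
\end{enumerate}
\end{theorem}

We first deduce the theorem from the following lemma.

\begin{lemma}\label{lem.Gamma}
If $\|H\|_\infty\le1/8$, a partially locked state is determined by $H$ and satisfies $r=\Gamma(|H|)H$. The function $\Gamma$ is real and continuous, and
\[
\Gamma(\rho)=g_0+\tfrac{16}3g(0)\rho+o(\rho),\qquad\rho\to0+ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.steady}]
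Let $\bP$ be the orthogonal projector onto the eigenspace of $\mu_{max}$. Put $U=\bP H$, $w=H-U$ and $E=(\Gamma(|H|)-g_0)H$. The equation $H=K\bW[\Gamma(|H|)H]$ is equivalent to
\begin{equation}\label{LS}
\Big(\frac{K_c}K-1\Big)g_0U=\bP E,\qquad w=K(1-Kg_0\bW)^{-1}\bW(1-\bP)E,
\end{equation}
where the inverse is taken on the range of $1-\bP$. The operator in the second equation maps $L^2$ to $L^\infty$, uniformly for $K$ near $K_c$. So $\|w\|_\infty\le C\|H\|_\infty^2$, and $U\neq0$ for a small nonzero solution. Pairing the first equation with $U$ gives
\[
\Big(\frac{K_c}K-1\Big)g_0\int_I|U|^2=\big(\tfrac{16}3g(0)+o(1)\big)\int_I|U|^3\qquad\text{as }\|H\|_\infty\to0 .
\]
This proves the first statement and \eqref{slope}.

For existence, let $s_K=3g_0(K_c/K-1)/(16g(0)\int|V|^3)$. Consider the real functions $H=sV+w$ with $s_K/2\le s\le2s_K$, $w\perp V$ and $\|w\|_\infty\le s_K^{3/2}$. Map $s$ to
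\[
(K_c/K-1)g_0s^2/\langle E,V\rangle=s_K(1+o(1)),
\]
and map $w$ to the right side of the second equation in \eqref{LS}. For small $s_K$, this is a continuous compact map of a closed convex subset of $L^2$ into itself. By Schauder's theorem it has a fixed point, which solves \eqref{LS}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.Gamma}]
Let $0<a\le1/4$. Invariant probability measures of \eqref{pend} are carried by entire trajectories with $|\psi|\le a$. Along such a trajectory, the equation
\begin{equation}\label{Ric}
\dot p+p+p^2=-a\cos\theta
\end{equation}
leaves $[-1/2,1/2]$ forward invariant. It therefore has an entire solution with values in this interval. From $p(t)=-\int_{-\infty}^te^{s-t}(a\cos\theta+p^2)\,ds$ we get $|p|\le2a$.

Put $\Omega=\dot\theta$. The bounded function $y=\dot\Omega-p\Omega$ satisfies $\dot y=-(1+p)y$, so it vanishes. Thus
\begin{equation}\label{first}
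\dot\Omega=p\,\Omega,\qquad(1+p)\dot\theta=\omega-a\sin\theta .
\end{equation}

If $|\omega|<a$, it follows that invariant measures are carried by the equilibria. The stable ones contribute
\[
a\int_{-1}^1\sqrt{1-s^2}\,g(as)\,ds=\tfrac\pi2g(0)a+O(a^3)
\]
to $r$.

If $|\omega|>a$, the trajectories are graphs $\Omega(\theta)$. Two of them satisfy
\[
(\Omega_1-\Omega_2)'=-\frac{\omega-a\sin\theta}{\Omega_1\Omega_2}(\Omega_1-\Omega_2).
\]
The coefficient is bounded away from zero, so they coincide. Hence there is exactly one such trajectory. It is periodic, and it is hyperbolic because the divergence of the vector field is $-1$.

Denote the time average over this orbit by $\langle\cdot\rangle$. The terms $\langle\sin\theta\rangle$ cancel between $\omega$ and $-\omega$. By \eqref{first}, $\langle p\rangle=0$, and then \eqref{Ric} gives
\[
a\langle\cos\theta\rangle=-\langle p^2\rangle .
\]
Since $|\theta(t-s)-\theta(t)+\omega s|\le as$, we have $p=-a\Re\big(e^{\iu\theta}/(1+\iu\omega)\big)+O(a^2)$ uniformly in $\omega$. By \eqref{first}, the invariant density is proportional to $(1+O(a))/(\omega-a\sin\theta)$. Hence
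\[
\langle e^{2\iu\theta}\rangle=-J^2+O(a),\qquad J=\frac a{|\omega|+\sqrt{\omega^2-a^2}} .
\]
Consequently,
\[
\langle\cos\theta\rangle=-\frac a{2(1+\omega^2)}+\frac a2J^2\Re\frac1{(1+\iu\omega)^2}+R(a,\omega),\qquad|R|\le Ca^2 .
\]
For fixed $\omega\ne0$, $R$ extends to a smooth function of $a$ near $0$. It is odd, by the symmetry $(a,\theta)\mapsto(-a,\theta+\pi)$. So $R=o(a^2)$, and $\int_{|\omega|>a}gR\,d\omega=o(a^2)$ by dominated convergence.

Since $\int_1^\infty(s-\sqrt{s^2-1})^2ds=1/3$, the oscillators with $|\omega|>a$ contribute
\[
-\frac a2\int_\R\frac{g\,d\omega}{1+\omega^2}+g(0)a^2+\frac13g(0)a^2+o(a^2).
\]
Adding the two contributions and putting $a=2\rho$ gives the expansion. Continuity follows from dominated convergence.
\end{proof}

\begin{remark}
In Section 4.3 of \cite{CM}, the cubic coefficient contains the term $\int g(\omega)(\lambda^2+\omega^2)^{-1}d\omega$, which is assigned a finite limit as $\lambda\to0+$. In fact this term behaves like $\pi g(0)/\lambda$. This is the divergence found in \cite{BM}, and it explains the disagreement with \eqref{slope}. The approximate equation of \cite{GE} omits the term containing $J^2$, and so gives $4$ in place of $16/3$.
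\end{remark}

\section{The loss of stability}\label{sec.hard}

\subsection{Assumptions and the main result}

In this section we assume:
\begin{description}
\item[(A)] $\mu_{max}$ has a complex eigenfunction $V$ with $|V|\equiv1$.
\end{description}
This holds if $W\ge0$ has constant degree. It also holds if $W(x,y)$ is a $1$-periodic function of $x-y$.

Let $f_{x,\omega}$ be the conditional law of $(\theta,\psi)$ given $\omega$, and let $\mathcal W_1$ be the Wasserstein distance. We compare $f$ with mixing at each frequency separately:
\[
\dist(f,f_{mix})=\operatorname*{ess\,sup}_x\int_\R\mathcal W_1\Big(f_{x,\omega},\frac{d\theta}{2\pi}\otimes\delta_0\Big)g(\omega)\,d\omega .
\]

\begin{theorem}\label{thm.hard}
Under {\rm(A)}, equation \eqref{Vlasov} with $K=K_c$ has a solution, defined for all $t\in\R$, such that as $t\to-\infty$
\[
h(t,x)=\frac{\kappa V(x)}{K_c|t|}\big(1+O(|t|^{-\sigma})\big),\qquad\dist(f(t),f_{mix})=O\Big(\frac{\log|t|}{|t|}\Big)
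\]
for some $\kappa,\sigma>0$.

Consequently, there is $\delta>0$ with the following property. For every $\eta>0$ there are $\epsilon,t_1>0$ and an initial condition with $\dist(f(0),f_{mix})<\eta$ such that, for all $K$ with $|K-K_c|<\epsilon$, the solution satisfies $|h(t_1,x)|\ge\delta$ for a.e.\ $x$.
\end{theorem}

\begin{remark}
In a soft transition, solutions that start close to mixing remain close to it when $K$ is close to $K_c$. The theorem excludes this. Its metric is weaker than the norm in Theorem~\ref{thm.damping}. We do not prove that all smooth perturbations grow when $K\ge K_c$, and we do not identify the state that the solution eventually reaches.
\end{remark}

\subsection{The driven oscillators}

Fix $\kappa,C_1>0$. A continuous function $H$ on $(-\infty,-T]$ is \emph{admissible} if
\begin{equation}\label{adm}
\kappa/2\le|t|H(t)\le2\kappa,\qquad|H(t)-H(s)|\le C_1(1+t-s)\,t^{-2},\qquad s\le t\le-T .
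\end{equation}
Below, $H$ is admissible and $\omega\ne0$. Constants may depend on $g,\kappa,C_1$, but not on $H$, $T$, $\omega$ or the times. Statements about the first order flow hold for every $T\ge1$, and elsewhere $T$ is taken large. Put
\[
\ve(t)=\min\{1,|t|^{-1}+|\omega t|^{-1}\},\qquad L(t)=\max\{1,|\omega t|^{-4\kappa}\}.
\]

The average $H^\flat(t)=\int_0^1H(t-u)\,du$ satisfies $|H-H^\flat|+|\dot H^\flat|\le Ct^{-2}$. Suppose that $|\dot\varphi(u)-\omega|\le C/|u|$ on $[s,t]$. Replacing $H$ by $H^\flat$ and integrating by parts, we obtain
\begin{equation}\label{osc}
\Big|\int_s^tH^le^{\iu j\varphi}\,du\Big|\le C\ve(t)|t|^{1-l},\qquad|\omega t|\ge1,\quad l=1,2,3,\quad j=\pm1,\pm2 .
\end{equation}

Consider \eqref{char} with the prescribed field $H$, so that $N=-2H\sin\theta$. The variable $\phi=\theta+\psi$ satisfies
\begin{equation}\label{phi}
\dot\phi=\omega-2H\sin\theta=\omega-2H\sin\phi+v,\qquad v:=2H(\sin\phi-\sin\theta).
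\end{equation}

\begin{lemma}\label{lem.anc}
As $t_0\to-\infty$, the solution with $\theta(t_0)=\alpha+\omega t_0$ and $\psi(t_0)=0$ converges. The limit is continuous in $\alpha$ and in $H$, for locally uniform convergence. It satisfies $|\psi|\le4\kappa/|t|$, and $\theta=\alpha+\omega t+O(\ve(t))$ for $|\omega t|\ge1$.
\end{lemma}

\begin{proof}
The bound on $\psi$ is immediate. The bound on $\theta$ then follows from \eqref{osc} and \eqref{phi}, uniformly in $t_0$.

Let $\theta$ and $\theta+\xi$ be two such solutions on $[s,t]$, where $|\omega t|\ge1$. Then
\[
\ddot\xi+\dot\xi+A\xi=0,\qquad A=2H\int_0^1\cos(\theta+\lambda\xi)\,d\lambda .
\]
By \eqref{osc}, the integrals of $A$ over subintervals are bounded. With $\Xi=\sup_{[s,t]}|\xi|$, we have $|\dot\xi(u)|\le e^{s-u}|\dot\xi(s)|+C\Xi/|u|$. Also $\xi_1=\xi+\dot\xi$ solves $\dot\xi_1=-A\xi_1+A\dot\xi$. Hence
\[
\Xi\le C(|\xi(s)|+|\dot\xi(s)|)+C\Xi/|t|,
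\]
and the last term is absorbed for large $T$.

Solutions started at $t_0'<t_0$ differ by $O(\ve(t_0))$ at time $t_0$. So they converge for $|\omega t|\ge1$, uniformly in $\alpha$ and $H$. Continuous dependence on bounded time intervals gives the rest.
\end{proof}

From now on $\theta,\psi,\phi$ refer to this limit, and $\E$ is the average over $\alpha\in\T$. Define
\[
r[H]=\int_\R g\,\E e^{\iu\theta}\,d\omega,\qquad\cN[H]=r[H]-k*H .
\]
Both functions are real, by the symmetry $(\alpha,\omega)\mapsto(-\alpha,-\omega)$. Our goal is to solve $g_0H=r[H]$.

Let $\Phi_{t,s}$ be the flow of \eqref{phi} with $v=0$. In the variable $w=e^{\iu\phi}$ this equation reads
\begin{equation}\label{Mob}
\dot w=\iu\omega w+H(1-w^2).
\end{equation}
Its flow $M_{t,s}$ consists of M\"obius automorphisms of the unit disc. By \eqref{osc},
\begin{equation}\label{Phi}
\Phi_{t,s}(\phi)=\phi+\omega(t-s)+O(\ve(t)),\qquad\Phi'_{t,s}=1+O(\ve(t)),\qquad|\omega t|\ge1 .
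\end{equation}
Splitting the time interval at $-1/|\omega|$ gives $\Phi'_{t,s}\le CL(t)$ for all $\omega$. The pole of $M_{t,s}$ is then at distance at least $c/L$ from the unit circle. So the first three derivatives of $M_{t,s}$ on the circle are $O(L^3)$.

Since $v=O(t^{-2})$ and
\begin{equation}\label{Alek}
\frac d{ds}\Phi_{t,s}(\phi(s))=\Phi'_{t,s}(\phi(s))\,v(s),
\end{equation}
the limit $\phi^0(t)=\lim_{s\to-\infty}\Phi_{t,s}(\phi(s))$ exists. It equals $\lim_{s\to-\infty}\Phi_{t,s}(\alpha+\omega s)$. Put
\[
z_s(t)=M_{t,s}(0),\qquad G(t,s)=M'_{t,s}(0).
\]
Then $z(t)=z_{-\infty}(t):=\lim_{s\to-\infty}z_s(t)$ exists, and the law of $e^{\iu\phi^0(t)}$ is the harmonic measure at $z(t)$. Note that $|G|\le1$. Let $c_0=\min\{1,\kappa/4\}$.

\begin{lemma}\label{lem.z}
Let $-\infty\le t_0\le s\le t$.
\begin{enumerate}
\item[(a)] $|z_{t_0}(t)|\le C\ve(t)$. If $|\omega t|\ge c_0$, then $|z_{t_0}(t)|\le1-c$.
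\item[(b)] $|M'_{t,s}(z_{t_0}(s))|\le C$.
\item[(c)] $\int|z_{t_0}(t)|^2d\omega\le C/|t|$ and $\int\min\{1,|\omega|\}\,|z_{t_0}(t)|^2d\omega\le Ct^{-2}\log(1+|t|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the bounds on $\Phi'$, because $\max\Phi'_{t,t_0}=(1+|z_{t_0}(t)|)/(1-|z_{t_0}(t)|)$.

In (b), the left side equals $(1-|z_{t_0}(t)|^2)/(1-|z_{t_0}(s)|^2)$. Let $s_1=\max\{t_0,-c_0/|\omega|\}$. If $s\le s_1$, use (a). After time $s_1$ we have $|\omega|\le H/2$. Equation \eqref{Mob} preserves the half-disc $\Re w\ge0$ whenever $|\omega|<2H$, and in this half-disc
\[
\frac d{dt}|w|^2=2H(1-|w|^2)\Re w\ge0 .
\]
So $|z_{s_1}|$ is nondecreasing. By (a), the hyperbolic distance between $z_{t_0}$ and $z_{s_1}$ is bounded, and hence $1-|z_{t_0}|^2\asymp1-|z_{s_1}|^2$. This proves (b).

In (c), the range $|\omega|\le1$ is covered by (a). Let $E(t)=\int_{t_0}^te^{\iu\omega(t-s)}H\,ds$. Integration by parts for $H^\flat$ and Plancherel's theorem for $H-H^\flat$ give $\|E(t)\|_{L^2(|\omega|\ge1)}\le C/|t|$. For $|\omega|\ge1$,
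\[
|z_{t_0}(t)|\le|E(t)|+C\int_{t_0}^ts^{-2}|z_{t_0}(s)|\,ds .
\]
The inequalities of Gronwall and Minkowski give the same $L^2$ bound for $z_{t_0}(t)$.
\end{proof}

\subsection{The amplitude equation}

Let $z^{lin}(t)=\int_{-\infty}^te^{\iu\omega(t-s)}H\,ds$. By \eqref{osc}, the partial integrals are $O(1+\log L)$, which justifies the interchanges of integrals below. Variation of constants in \eqref{Mob} and in its linearization gives
\[
G(t,s)\overline{z(s)}=e^{\iu\omega(t-s)}\overline{z^{lin}(s)}+S(t,s),
\]
where
\begin{equation}\label{S}
S(t,s)=-2\,\overline{z(s)}\int_s^te^{\iu\omega(t-u)}H(u)z_s(u)G(u,s)\,du-\int_{-\infty}^se^{\iu\omega(t-2s+u)}H(u)\overline{z(u)}^{\,2}du .
\end{equation}
By Lemma~\ref{lem.z}(c) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Sbound}
\int|S|\,d\omega\le C/|t|,\qquad\int\min\{1,|\omega|\}\,|S|\,d\omega\le Ct^{-2}\log(1+|t|).
\end{equation}
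Define
\begin{equation}\label{Q}
\cQ[H](t)=\int_{-\infty}^tH(s)^2\Big(2\pi H(2s-t)+\int_\R S(t,s)\,d\omega\Big)ds .
\end{equation}
This functional is real and scale covariant: $\cQ[\lambda H(\lambda\,\cdot)](t)=\lambda^2\cQ[H](\lambda t)$.

For $\chi\in W^{4,1}(\R)$ we have
\begin{equation}\label{Qchi}
\begin{split}
\cQ_\chi[H](t)&:=\int_\R\chi(\omega)\int_{-\infty}^tH(s)^2G(t,s)\overline{z(s)}\,ds\,d\omega\\
&=\int_{-\infty}^tH(s)^2\Big(\int_{-\infty}^{t-s}\hat\chi(\eta)H(2s-t+\eta)\,d\eta+\int_\R\chi S\,d\omega\Big)ds .
\end{split}
\end{equation}
By \eqref{adm}, the integral in $\eta$ equals $2\pi\chi(0)H(2s-t)+O\big(t^{-2}+|t|^{-1}(1+t-s)^{-3}\big)$. Together with \eqref{Sbound}, this gives
\begin{equation}\label{Qlim}
\cQ_\chi[H]=\chi(0)\cQ[H]+O\big(|t|^{-3}\log(1+|t|)\big).
\end{equation}

The next lemma, with Lemma~\ref{lem.lin}(b), shows that $g_0H=r[H]$ is a perturbation of the amplitude equation $g_1\dot H=g(0)\cQ[H]$. The lemma after it provides a self-similar solution of this equation. Both are proved after the theorem.

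\begin{lemma}\label{lem.red}
Let $\gamma=1/(2+24\kappa)$. Then $\cN[H]=g(0)\cQ[H]+O(|t|^{-2-\gamma})$.
\end{lemma}

\begin{lemma}\label{lem.Q}
Let $H_*(t)=\kappa/|t|$.
\begin{enumerate}
\item[(a)] $\cQ[H_*](t)=q(\kappa)t^{-2}$, where $q$ is continuous, $|q(\kappa)|\le16\kappa^2$, and $q(\kappa)/\kappa^2\to16/3$ as $\kappa\to\infty$.
\item[(b)] There is a real Radon measure $\mathfrak m$ on $[0,\infty)$, depending only on $\kappa$, such that the following holds for every $\sigma\in(0,1)$, with constants depending also on $\sigma$. We have $\int e^{-\sigma\xi}\,d|\mathfrak m|<\infty$. If $H_*+b$ is admissible, $|b|\le|t|^{-1-\sigma}$ and $T$ is large, then
\[
t^2\cQ[H_*+b](t)=q(\kappa)+\Lambda b(t)+O(|t|^{-2\sigma}),\qquad\Lambda b(t):=\int e^\xi|t|\,b(e^\xi t)\,d\mathfrak m(\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.hard}]
We choose $\kappa$, $\sigma$, $C_1$ and $T$, in this order. By Lemma~\ref{lem.Q}(a) and the intermediate value theorem, there is $\kappa>0$ with $g(0)q(\kappa)=g_1\kappa$. Define
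\[
\cA b(t)=\frac{g(0)}{g_1}\int_{-\infty}^ts^{-2}\Lambda b(s)\,ds .
\]
In terms of $B(\tau)=e^\tau b(-e^\tau)$, this is the convolution operator
\[
B\mapsto\int_0^\infty\mathcal K(\xi)B(\tau+\xi)\,d\xi,\qquad\mathcal K(\xi)=\frac{g(0)}{g_1}\int_{[0,\xi]}e^{\xi'-\xi}\,d\mathfrak m(\xi').
\]
The Laplace transform of $\mathcal K$ is holomorphic in $\Re\lambda>0$ and tends to $0$ as $\lambda\to+\infty$. It therefore takes the value $1$ at most countably often. Choose $\sigma\in(0,\gamma/2)$ so that it does not take this value on the line $\Re\lambda=\sigma$.

Consider the continuous functions on $(-\infty,0)$ for which $\|b\|=\sup|t|^{1+\sigma}|b(t)|$ is finite. By Wiener's theorem, $1-\cA$ has a bounded inverse on this space. In the variable $e^{\sigma\tau}B(\tau)$, the inverse is the identity plus convolution with an integrable kernel.

Put $C_1=3\kappa+4g_1\kappa\|\varrho\|$. Let $\mathcal B$ be the set of $b\in C((-\infty,-T])$ such that $|b|\le|t|^{-1-\sigma}$ and $H=H_*+b$ is admissible. It is nonempty, convex, and closed under locally uniform convergence. For $b\in\mathcal B$, the two lemmas give
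\begin{equation}\label{Nexp}
\cN[H]=g_1\kappa t^{-2}+g(0)t^{-2}\Lambda b+O(|t|^{-2-2\sigma}).
\end{equation}
In particular, $|\cN[H]|\le2g_1\kappa t^{-2}$ for large $T$. By \eqref{Nexp},
\[
\cF[b]:=g_1^{-1}\int_{-\infty}^t\cN[H]\,ds+\varrho*\cN[H]-H_*-\cA b=O(|t|^{-1-2\sigma}),\qquad t\le-T .
\]
Extend $\cF[b]$ to $(-T,0)$ by its value at $-T$, and put $\tilde b=(1-\cA)^{-1}\cF[b]$. Then $\|\tilde b\|\le CT^{-\sigma}\le1$. For $t\le-T$,
\begin{equation}\label{map}
H_*+\tilde b=g_1^{-1}\int_{-\infty}^t\cN[H]\,ds+\cA(\tilde b-b)+\varrho*\cN[H].
\end{equation}
For large $T$, the sum of the first two terms on the right has derivative at most $3\kappa t^{-2}$ in absolute value. The third term is bounded by $2g_1\kappa\|\varrho\|t^{-2}$. Thus $\tilde b$, restricted to $t\le-T$, belongs to $\mathcal B$.

The map $b\mapsto\tilde b$ is continuous, by Lemma~\ref{lem.anc} and dominated convergence. The functions $r[H]$ are equicontinuous, because $|\dot\theta|\le|\omega|+1$ and $g\in L^1$. So are the functions $k*H$, because $k\in L^1$. By \eqref{map}, the image of $\mathcal B$ is relatively compact. The Schauder--Tychonoff theorem now gives a fixed point. For this fixed point, \eqref{map} and Lemma~\ref{lem.lin}(b) yield $g_0H=k*H+\cN[H]=r[H]$.

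Let $f(t,x)$ be the law of $(\theta+\arg V(x),\psi,\omega)$, where $(\alpha,\omega)$ has density $g/2\pi$. Its order parameter satisfies
\[
K_ch=K_c\mu_{max}\,r[H]\,V=HV .
\]
Hence $f$ solves \eqref{Vlasov} for $t\le-T$, and it extends to all later times. By Lemma~\ref{lem.anc},
\[
\dist(f(t),f_{mix})\le C\int g\,\ve(t)\,d\omega\le C|t|^{-1}\log|t| .
\]

For the last statement, let $\delta=H(-T)/(2K_c)$. Take $f(t_0)$ as the initial condition, with $t_0$ sufficiently negative, and use the continuous dependence on $K$ on $[t_0,-T]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.red}}

\emph{Step 1: expansions.} Put $w=e^{\iu\phi(t)}$, $c_\omega=(1+\iu\omega)^{-1}$ and
\[
\tilde H(t)=\int_0^\infty e^{-(1+\iu\omega)u}H(t-u)\,du=c_\omega H(t)+O(t^{-2}).
\]
We have $\psi(t)=-2\int_0^\infty e^{-u}H(t-u)\sin\theta(t-u)\,du$ and
\[
\theta(t-u)=\phi(t)-\omega u+\Delta_u,\qquad\Delta_u=-\psi(t-u)+2\int_{t-u}^tH\sin\theta\,ds=O\Big(\frac{1+u}{|t|}\Big).
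\]
This gives $\psi=-2H\Im(c_\omega w)+O(t^{-2})$. We insert this into $\Delta_u$ and use \eqref{adm}:
\[
\Delta_u=2H(t)\Big(\Im(c_\omega we^{-\iu\omega u})+\int_0^u\Im(we^{-\iu\omega u'})\,du'\Big)+O\big((1+u)^2t^{-2}\big).
\]

Let $P_1,P_2,P_3$ denote trigonometric polynomials of degree at most $3$ whose coefficients depend only on $\omega$ and are bounded. Taylor's formula now gives
\[
\psi=-2\Im(\tilde Hw)+H^2P_1(\phi)+O(|t|^{-3}),
\]
where $P_1$ has only even harmonics. Since $\theta=\phi-\psi$, it follows that
\begin{align}
v&=H^2P(\phi)+H^3P_2(\phi)+v_e+O(t^{-4}),\label{vexp}\\
e^{\iu\theta}&=w+\tilde Hw^2-\overline{\tilde H}+H^2P_3(\phi)+O(|t|^{-3}).\label{eexp}
\end{align}
Here $P_3$ has only odd harmonics, and
\[
P(\phi)=-4\cos\phi\,\Im(c_\omega w)=\iu\big(c_\omega w^2+c_\omega-\bar c_\omega-\bar c_\omega\bar w^2\big).
\]
The term $v_e=-4H\cos\phi\,\Im\big((\tilde H-c_\omega H)w\big)$ has only even harmonics in $\phi$, with coefficients $O(|t|^{-3})$ that do not depend on $\alpha$.

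\medskip\noindent
\emph{Step 2: comparison of the laws of $\phi$ and $\phi^0$.} We claim that, for all $\omega$ and $F\in C^2(\T)$,
\begin{equation}\label{law}
\E|\phi(t)-\phi^0(t)|\le\frac C{|t|},\qquad|\E F(\phi(t))-\E F(\phi^0(t))|\le C\|F\|_{C^2}\frac{\ve(t)}{|t|}.
\end{equation}

If $|\omega t|\ge c_0$, the first bound holds for each $\alpha$, by \eqref{Alek}. Otherwise let $s_1=-c_0/|\omega|<t$, and choose $C_2$ with $|v|\le C_2s^{-2}$. Let $\phi^\pm$ solve
\[
\dot\phi^\pm=\omega\pm C_2s^{-2}-2H\sin\phi^\pm,\qquad\phi^\pm(s_1)=\phi^0(s_1)\pm C/|s_1| .
\]
Then $\phi$ and $\phi^0$ lie between $\phi^-$ and $\phi^+$. By Lemma~\ref{lem.z}(a), the law of $\phi^0(s_1)$ has bounded density. So it suffices to bound the mean $\Delta$ of $\phi^+-\phi^-\ge0$ when $\phi^0(s_1)$ is uniformly distributed.

In that case the means $z^\pm$ of $e^{\iu\phi^\pm}$ solve \eqref{Mob} with frequencies $\omega\pm C_2s^{-2}$, and $z^\pm(s_1)=0$. For large $T$ these frequencies are smaller than $2H$ in modulus, so $\Re z^\pm\ge0$. Therefore $\frac d{ds}|z^+-z^-|\le2C_2s^{-2}$, and $|z^+-z^-|\le C/|s|$. Thus
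\[
\dot\Delta=2C_2s^{-2}-2H\Im(z^+-z^-)\le Cs^{-2},
\]
and $\Delta(t)\le C/|t|$. This proves the first bound in \eqref{law}. It also proves the second when $|\omega t|\le1$.

If $|\omega t|\ge1$, then \eqref{Alek}, \eqref{Phi}, \eqref{vexp} and \eqref{osc} give
\[
\phi(t)-\phi^0(t)=\vartheta+O(\ve/|t|),\qquad\vartheta=\iu(c_\omega-\bar c_\omega)\int_{-\infty}^tH^2\,ds=O(1/|t|).
\]
The number $\vartheta$ does not depend on $\alpha$. Since $\phi^0=\alpha+\omega t+O(\ve)$, we have $\E F'(\phi^0)=O(\ve\|F\|_{C^2})$. Taylor's formula completes the proof of \eqref{law}.

\medskip\noindent
\emph{Step 3: the response at a fixed frequency.} Let $F_{t,s}=\partial_\phi e^{\iu\Phi_{t,s}}$, that is, $F_{t,s}(\phi)=\iu e^{\iu\phi}M'_{t,s}(e^{\iu\phi})$. Then $\|F_{t,s}\|_{C^2}\le CL(t)^3$. By \eqref{Alek},
\[
\E e^{\iu\phi(t)}=z(t)+\int_{-\infty}^t\E\big[F_{t,s}(\phi(s))v(s)\big]ds .
\]

All terms of \eqref{vexp} except the first contribute $O(L\ve t^{-2})$. For $|\omega t|\le1$, and for the remainder $O(s^{-4})$, this is immediate. For $|\omega t|\ge1$, replace $F_{t,s}(\phi(s))$ by $\iu e^{\iu(\alpha+\omega t)}$ and $\phi(s)$ by $\alpha+\omega s$, at the cost $O(\ve t^{-2})$. Then $v_e$ averages to zero. The term with $P_2$ becomes a bounded multiple of $\int H^3e^{\iu\omega(t-s)}ds$, to which \eqref{osc} applies.

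In the first term, \eqref{law} allows us to replace $\phi$ by $\phi^0$ at the cost $O(L^3\ve t^{-2})$. On the unit circle,
\[
F_{t,s}P=M'_{t,s}(w)\big(\bar c_\omega\bar w+(\bar c_\omega-c_\omega)w-c_\omega w^3\big).
\]
We average this against the harmonic measure at $z(s)$ and obtain $\E e^{\iu\phi(t)}=z(t)+y+O(L^3\ve t^{-2})$, where
\[
y=\bar c_\omega\int_{-\infty}^tH^2G(t,s)\overline{z(s)}\,ds+\bar c_\omega Y_1+(\bar c_\omega-c_\omega)Y_2-c_\omega Y_3 .
\]
Here, with $z=z(s)$, $M=M_{t,s}$ and integrals over $(-\infty,t]$,
\[
Y_1=\int H^2\,\frac{M'(z)-M'(0)}z\,ds,\qquad Y_2=\int H^2zM'(z)\,ds,\qquad Y_3=\int H^2z^3M'(z)\,ds .
\]
Lemma~\ref{lem.z}(b), together with Cauchy's estimate when $|z|\le1/2$, shows that $Y_1,Y_2,Y_3$ and $y$ are $O(1/|t|)$ for all $\omega$.

Next, $\E P_3(\phi)=O(\ve)$, and $\E w^2=z^2+O(\ve/|t|)$ by \eqref{law}. So \eqref{eexp} gives
\begin{equation}\label{resp}
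\E e^{\iu\theta}=z-\overline{\tilde H}+c_\omega Hz^2+y+\mathcal E,\qquad|\mathcal E|\le CL^3\ve t^{-2}.
\end{equation}
By the first bound in \eqref{law}, we also have $|\mathcal E|\le C/|t|$. Use the latter estimate for $|\omega|\le|t|^{-1-\gamma}$. For the remaining frequencies, $L^3\le|t|^{12\kappa\gamma}\le|t|^{1/2}$. Since $\gamma<1/2$,
\[
\int g|\mathcal E|\,d\omega\le C|t|^{-2-\gamma}+C|t|^{-5/2}\log|t|\le C|t|^{-2-\gamma}.
\]

\medskip\noindent
\emph{Step 4: integration over frequencies.} Put $Y_4=z(t)-z^{lin}(t)$ and $Y_5=H(t)z(t)^2$. Since $k*H=\int g\,(z^{lin}-\overline{\tilde H})\,d\omega$, equation \eqref{resp} yields
\[
\cN[H]=\cQ_{g\bar c_\omega}[H]+\sum_{j=1}^5\int\chi_jY_j\,d\omega+O(|t|^{-2-\gamma}),\qquad\chi_j\in W^{4,1}(\R).
\]
In view of \eqref{Qlim}, it remains to show that $\int\chi_jY_j\,d\omega=O(|t|^{-3})$.

Replace $z$ by $z_{t_0}$ and start all time integrals at a finite $t_0$. By dominated convergence, it suffices to obtain bounds uniform in $t_0$. Each $Y_j$ is now holomorphic and bounded in the closed upper half-plane, where the flow of \eqref{Mob} maps the disc into itself. Let $\lambda=\Im\omega\in(0,1]$. We claim that
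\begin{equation}\label{Ybound}
|Y_j|\le C|t|^{-3}\lambda^{-3}.
\end{equation}

From $\frac d{dt}|w|\le-\lambda|w|+H$ we get $|z_{t_0}(t)|\le C/(\lambda|t|)$. This proves \eqref{Ybound} for $Y_5$ and for $Y_4=-\int_{t_0}^te^{\iu\omega(t-s)}Hz_{t_0}^2\,ds$.

For $j\le3$, the Phragm\'en--Lindel\"of principle extends the bound $|Y_j|\le C/|t|$ to the half-plane. This suffices when $\lambda|t|\le8\kappa$. When $\lambda|t|\ge8\kappa$, we have $2H\le\lambda/2$, and we use the formulas
\[
M'_{t,s}=\exp\int_s^t\big(\iu\omega-2H(u)M_{u,s}\big)du,\qquad M''_{t,s}=-2M'_{t,s}\int_s^tH(u)M'_{u,s}\,du .
\]
On the disc they give $|M'_{t,s}|\le e^{-\lambda(t-s)/2}$ and $|M''_{t,s}|\le Ce^{-\lambda(t-s)/2}/(\lambda|t|)$. Hence $|Y_j|\le C|t|^{-3}\lambda^{-2}$, and \eqref{Ybound} is proved.

Finally, let $J(\lambda)=\int_\R\chi_j(\omega)Y_j(\omega+\iu\lambda)\,d\omega$. Each derivative in $\lambda$ can be moved onto $\chi_j$, so $|J^{(l)}(\lambda)|\le C|t|^{-3}\lambda^{-3}$ for $l\le4$. Therefore
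\[
J(0)=\sum_{l=0}^3\frac{(-1)^l}{l!}J^{(l)}(1)+\frac16\int_0^1\lambda^3J^{(4)}(\lambda)\,d\lambda=O(|t|^{-3}).
\]
This completes the proof of Lemma~\ref{lem.red}. \qed

\subsection{Proof of Lemma~\ref{lem.Q}}

\emph{Part (a).} Let $H=H_*$. Scale covariance gives $\cQ[H_*]=q(\kappa)t^{-2}$. Put
\[
Z(s)=\int_s^{-1}H(t)G(t,s)\,dt .
\]
Equation \eqref{Mob} is the equation for $x_1/x_2$, where $\dot x_1=\iu\omega x_1+Hx_2$ and $\dot x_2=Hx_1$. Let $(\mathsf c,\mathsf d)$ be the second row of the propagator of this system from $s$ to $t$. Then $G=e^{\iu\omega(t-s)}/\mathsf d^2$ and $\partial_t(\mathsf c/\mathsf d)=HG$. So $Z=\mathsf c/\mathsf d$ at $t=-1$. Differentiation in $s$ gives
\[
-\dot Z=\iu\omega Z+H(1-Z^2),\qquad Z(-1)=0 .
\]

For $|\omega|>2H$, the right side of \eqref{Mob} has a unique zero $e(H,\omega)$ in the disc. It is purely imaginary, and $2|e|/(1+|e|^2)=2H/|\omega|$. Since the flow acts by hyperbolic isometries, we have the following principle. The hyperbolic distance from a solution to any curve changes no faster than the hyperbolic length of the residual of that curve in the equation.

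Let $|\omega|>2\kappa$, and apply this principle to the curve $e(H(s),\omega)$, which moves monotonically along a geodesic through $0$. We find that $z(s)$ and $Z(s)$ are at most twice as far from $0$ as $e(\kappa,\omega)$ is. Thus, for all $\omega$ and $s\le-1$,
\begin{equation}\label{zZ}
|z(s)|,\ |Z(s)|\le\min\{1,2\kappa/|\omega|\}.
\end{equation}

Take $\chi=e^{-\epsilon\omega^2}$ in \eqref{Qchi}, multiply by $H(t)$, integrate over $t\le-1$, and let $\epsilon\to0$. The second line of \eqref{Qchi} shows that $\cQ_\chi\to\cQ$ and that $|\cQ_\chi|\le Ct^{-2}$. In the first line we use Fubini's theorem and \eqref{zZ}. Since $\int_{-\infty}^{-1}H\cQ\,dt=\kappa q/2$, we obtain
\begin{equation}\label{qform}
q(\kappa)=2\kappa\int_1^\infty\frac{Y(u)}{u^2}\,du,\qquad Y(u)=\int_\R\overline{z(-u)}\,Z(-u)\,d\omega .
\end{equation}
By \eqref{zZ}, $|Y|\le8\kappa$, and so $|q|\le16\kappa^2$. The convergence $z_{t_0}\to z$ is locally uniform in $\kappa$. Hence $z$ is continuous in $\kappa$, and so is $q$.

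Now fix $u>1$ and let $\kappa\to\infty$. Rescale by $\omega=\kappa\nu/u$ and $s=-u+u\tau/\kappa$. The field becomes $\hat H(\tau)=(1-\tau/\kappa)^{-1}$, and $s=-1$ corresponds to $\tau=\kappa(1-1/u)\to\infty$. As functions of $\nu$, both $z(-u)$ and $Z(-u)$ extend holomorphically to $\Im\nu>0$, with modulus at most $1$.

For such $\nu$, the flow with the constant field $1$ maps the closed disc into the open disc. It therefore contracts the disc uniformly to its fixed point $e(1,\nu)$. Since $\hat H\to1$ locally uniformly, $z(-u)$ and $Z(-u)$ tend to $e(1,\nu)$ at each point of the half-plane. By \eqref{zZ}, they converge to the boundary values of $e(1,\cdot)$ weakly in $L^2(\R)$.

For $z(-u)$ the convergence is strong. On $|\nu|<2$, this is because $|z|\le1=|e|$. For $|\nu|>2$ and $\tau\le0$, consider the curve $e+e_1$, where
\[
e=e(\hat H(\tau),\nu),\qquad e_1=\dot e/(\iu\nu-2\hat He).
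\]
Its residual is $\dot e_1+\hat He_1^2=O(|\hat H''|+|\hat H'|^2)$, with a constant depending only on $\nu$. The integral of the residual over $\tau\le0$ is $O(1/\kappa)$. Both $z$ and $e+e_1$ vanish at $\tau=-\infty$. The principle above then gives $z(-u)\to e(1,\nu)$ pointwise, and \eqref{zZ} gives convergence in $L^2$. Therefore
\[
\frac u\kappa\,Y(u)\to\int_\R|e(1,\nu)|^2d\nu=4+4\int_1^\infty\big(s-\sqrt{s^2-1}\big)^2ds=\frac{16}3 .
\]
Dominated convergence in \eqref{qform} yields $q/\kappa^2\to16/3$.

\medskip\noindent
\emph{Part (b).} Let $X_\sigma$ be the space of complex continuous functions on $(-\infty,-1]$ for which $\|b\|=\sup|s|^{1+\sigma}|b(s)|$ is finite. We show that $b\mapsto\cQ[H_*+b](-1)$ extends to a bounded holomorphic function on a ball about $0$ in $X_\sigma$.

Fix $t_0\ge-\infty$. Let $z_*$ and $U(t,s)$ denote $z_{t_0}$ and $M'_{t,s}(z_{t_0}(s))$ for the field $H_*$. By Lemma~\ref{lem.z}(b), $|U|\le C$. For the field $H_*+b$, the difference $\zeta=z_{t_0}-z_*$ solves
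\begin{equation}\label{zeta}
\zeta(t)=\int_{t_0}^tU(t,s)\big[b\,(1-(z_*+\zeta)^2)-H_*\zeta^2\big]ds .
\end{equation}
For small $\|b\|$, the right side is a contraction on the set $\{|\zeta(t)|\le C\|b\||t|^{-\sigma}\}$, uniformly in $t_0$ and $\omega$. Thus \eqref{zeta} defines $z_{t_0}$ as a holomorphic function of $b$. For real admissible fields this agrees with the earlier definition, the case $t_0=-\infty$ following by passage to the limit.

The identity
\[
U(t,s)=e^{\iu\omega(t-s)}-2\int_s^te^{\iu\omega(t-u)}H_*(u)z_*(u)U(u,s)\,du
\]
and Lemma~\ref{lem.z}(c) give $\|U(t,s)-e^{\iu\omega(t-s)}\|_{L^2(d\omega)}\le C|t|^{-1/2}$. By Plancherel's theorem, $E(t)=\int_{t_0}^tUb\,ds$ satisfies the same bound. By \eqref{zeta},
\[
|\zeta(t)|\le|E(t)|+C\int_{t_0}^t|s|^{-1-\sigma}(|z_*|+|\zeta|)\,ds .
\]
The inequalities of Gronwall and Minkowski then give $\|z_{t_0}(t)\|_{L^2(d\omega)}\le C|t|^{-1/2}$.

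The function $G(t,s)=\exp\int_s^t(\iu\omega-2Hz_s)\,du$ differs from its value at $b=0$ by a bounded factor. In \eqref{S}, replace $\overline{z(\cdot,\omega)}$ by $z(\cdot,-\omega)$, which changes nothing for real fields. Then $S$ is holomorphic in $b$, and the first bound in \eqref{Sbound} still holds. By Cauchy's formula and Fubini's theorem, \eqref{Q} is the required extension. Cauchy's estimates give
\[
\cQ[H_*+b](-1)=q(\kappa)+\ell(b)+O(\|b\|^2),
\]
where $\ell$ is a bounded linear functional on $X_\sigma$.

The functional $\ell$ is a directional derivative, so it does not depend on $\sigma$. By the Riesz theorem, there is a real Radon measure $\mathfrak m$ such that $\ell(b)=\int e^\xi b(-e^\xi)\,d\mathfrak m$ for compactly supported $b$. Since $\ell$ is bounded on $X_\sigma$, we have $\int e^{-\sigma\xi}d|\mathfrak m|<\infty$. Compactly supported functions are dense in $X_\sigma$ for the norm of $X_{\sigma/2}$, so the formula holds on all of $X_\sigma$.

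Finally, apply the expansion to $s\mapsto|t|\,b(|t|s)$, whose norm is at most $|t|^{-\sigma}$, and use scale covariance. \qed

\section{Examples}\label{sec.examples}

\subsection{Erd\H{o}s--R\'enyi graphs}

Here $W\equiv p\in(0,1]$, the eigenvalue $\mu_{max}=p$ is simple, and $V\equiv1$. All three theorems apply, with $K_c=1/(pg_0)$. For the Cauchy density $g(\omega)=\Delta/(\pi(\omega^2+\Delta^2))$ and $p=1$, we find $K_c=\Delta(1+\Delta)$, and \eqref{slope} becomes
\[
|h|=\frac{3\pi\,(K_c-K)}{16\,\Delta^2(1+\Delta)^3}+o(K_c-K).
\]

\subsection{Small-world graphs}

Let $p,\rho_0\in(0,1/2)$. Put $W=1-p$ when the distance between $x$ and $y$ on the circle $\R/\mathbb Z$ is less than $\rho_0$, and $W=p$ otherwise. The eigenfunctions of $\bW$ are $e^{2\pi\iu jx}$. The largest eigenvalue $2\rho_0+p-4\rho_0p$ is simple, with $V\equiv1$, so again all three theorems apply.

This graphon also has a smallest eigenvalue $\mu_{min}<0$. It gives a second threshold $K_c^-=1/(g_0\mu_{min})<0$, which is treated by the substitution $(W,K)\mapsto(-W,-K)$. Mixing is nonlinearly stable on the whole interval $(K_c^-,K_c)$, and Theorem~\ref{thm.hard} gives a hard loss of stability at $K_c^-$ along a twisted mode. The eigenvalue $\mu_{min}$ is not simple, so the second part of Theorem~\ref{thm.steady} does not apply. However, by Lemma~\ref{lem.Gamma}, the twisted states $H=\rho e^{2\pi\iu jx}$ belonging to $\mu_{min}$ are given by $K\mu_{min}\Gamma(\rho)=1$. They too bifurcate into the interval of stability.

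\end{document}
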